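\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,url}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\DD{\mathbb{D}}
\newcommand\PP{\mathcal{P}}
\newcommand\Mon{\mathrm{Mon}}
\newcommand\rad{\mathrm{rad}}
\newcommand\lP{\mathsf{P}}
\newcommand\lD{\mathsf{D}}
\newcommand\lR{\mathsf{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Reducing subspaces for finite Blaschke products]
{The classification of reducing subspaces for finite Blaschke products on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Blaschke product $\phi$ of order $n$ determines a partition of $\ZZ_n$ by analytic continuation of its local inverses. Douglas, Putinar and Wang [Reducing subspaces for analytic multipliers of the Bergman space, J. Funct. Anal. 263 (2012), 1744--1765] described the reducing subspaces of multiplication by $\phi$ on the Bergman space in terms of this partition, and began the classification of the partitions that occur. In this paper the classification is carried out for every $n$. The partitions are in bijection with explicit sequences, called chains. The chain gives the number of minimal reducing subspaces, and the reversed chain gives the subspaces themselves. In particular, the number is at most $n/2+1$ unless $\phi$ is equivalent to $z^n$.
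\end{abstract}

\keywords{Bergman space, reducing subspace, Blaschke product, monodromy group, Schur ring}
\subjclass[2020]{47B35, 30J10, 20B15, 12E05}

\maketitle

\section{Introduction}

Throughout, $\DD$ is the open unit disc and $\ZZ_n$ is the additive group of integers modulo $n$. For a finite Blaschke product $\phi$, we write $M_\phi$ for multiplication by $\phi$ on the Bergman space $L^2_a(\DD)$. A closed subspace is {\em reducing} if it is invariant under $M_\phi$ and $M_\phi^*$. A nonzero reducing subspace is {\em minimal} if it contains no other nonzero reducing subspace. Two Blaschke products are {\em equivalent} if one is obtained from the other by composing on both sides with automorphisms of $\DD$.

Let $\phi$ have order $n$, and let $\zeta=e^{2\pi \mathrm{i}/n}$. On a domain $\Omega\subset\DD$ along the unit circle we have $\phi=\theta^n$, where $\theta$ maps $\Omega$ conformally onto an annulus $\{r_0<|w|<1\}$, see \cite[Lemma 2.1]{DPW}. The functions $\rho_j=\theta^{-1}(\zeta^j\theta)$ with $j\in\ZZ_n$ are the {\em local inverses} of $\phi$. Put $i$ and $j$ in the same {\em cell} if $\rho_j$ is an analytic continuation of $\rho_i$ within $\DD$. The cells form a partition $\PP(\phi)$ of $\ZZ_n$. In the {\em dual partition}, $i$ and $i'$ lie together when $\sum_{j\in S}\zeta^{ij}=\sum_{j\in S}\zeta^{i'j}$ for every $S\in\PP(\phi)$.

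For $n=2$ there are exactly two minimal reducing subspaces \cite{SW,Zhu}, and Zhu \cite{Zhu} conjectured that there are always $n$. Guo, Sun, Zheng and Zhong \cite{GSZZ} disproved this and settled the order $3$. The order $4$ was settled in \cite{SZZ}. Douglas, Sun and Zheng \cite{DSZ} proved that the algebra $\{M_\phi,M_\phi^*\}'$ has dimension $|\PP(\phi)|$. Douglas, Putinar and Wang \cite{DPW} then proved that this algebra is abelian, and expressed the minimal reducing subspaces through the dual partition. They gave necessary arithmetic conditions on $\PP(\phi)$ as a path towards a classification, and applied them to the order $8$. Gu, Luo and Xiao \cite{GLX} studied the partitions in the orders $5$, $6$ and $7$. We refer to \cite{GH} for a survey, and to \cite{Hyp} for a recent formulation in terms of hypergroups. These results leave the following problem for general $n$.

\begin{problem}
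Determine the partitions $\PP(\phi)$ of $\ZZ_n$ which occur for Blaschke products of order $n$, and the possible numbers of minimal reducing subspaces of $M_\phi$.
\end{problem}

To state the answer, we define three kinds of {\em links}. A link $\tau$ has two integer parameters $N$ and $k$, and a weight $\varepsilon(\tau)$.

\begin{center}
\begin{tabular}{l|l|l} \hline
Link & Conditions & $\varepsilon$ \\ \hline
$\lP$ (plain) & $N=k=1$ & $-1$ \\
$\lD(N,k)$ (dihedral) & $k\geq3$; either $N=2$, or $N=1$ and $k$ is odd & $N(k-3)/2$ \\
$\lR(N,k)$ (Ritt) & $k\geq4$, $1\leq N<k$, $\gcd(N,k)=1$ & $0$ \\ \hline
\end{tabular}
\end{center}

A {\em chain} is a sequence $\sigma=(m_0,\tau_1,m_1,\ldots,\tau_r,m_r)$ with $r\geq0$, consisting of positive integers $m_i$ and links $\tau_i$ with parameters $N_i,k_i$. We require that $N_i$ divides both $m_{i-1}$ and $m_i$, and that $m_{i-1},m_i\geq2$ if $\tau_i=\lP$. The {\em order} of $\sigma$ is
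$$|\sigma|=m_0\prod_{i=1}^r\frac{k_im_i}{N_i}.$$
The reversed sequence $\sigma^*=(m_r,\tau_r,\ldots,\tau_1,m_0)$ is a chain of the same order.

A chain $\sigma$ of order $n$ defines a partition $\PP(\sigma)$ of $\ZZ_n$. If $r=0$, its cells are the singletons. If $r\geq1$, write $\sigma=(\sigma',\tau,m)$, let $N,k$ be the parameters of $\tau$, and set
\begin{equation}\label{four}
V=(m/N)\ZZ_n,\qquad L=m\ZZ_n,\qquad K=(mk/N)\ZZ_n,\qquad W=mk\ZZ_n.
\end{equation}
Then $K$ has order $|\sigma'|$, and we identify it with $\ZZ_{|\sigma'|}$. The cell of $j$ in $\PP(\sigma)$ is
\begin{equation}\label{cells}
\begin{cases}
\text{its cell in }\PP(\sigma') & \text{if } j\in K,\\
(j+W)\cup(-j+W) & \text{if } j\in V\setminus K \text{ and } \tau=\lD(N,k),\\
(j+L)\setminus K & \text{if } j\in V\setminus K \text{ and } \tau=\lR(N,k),\\
j+L & \text{if } j\notin V.
\end{cases}
\end{equation}
For $\tau=\lP$ we have $V=K$, so the two middle lines do not arise.

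\begin{theorem}\label{main}
For every $n\geq1$, the map $\sigma\mapsto\PP(\sigma)$ is a bijection from the chains of order $n$ onto the partitions $\PP(\phi)$ of Blaschke products of order $n$. If $\PP(\phi)=\PP(\sigma)$, then the following holds.
\begin{enumerate}[\rm (1)]
\item The number of minimal reducing subspaces of $M_\phi$ is
$$q(\sigma)=\sum_{i=0}^r m_i+\sum_{i=1}^r\varepsilon(\tau_i).$$
\item The dual partition is $\PP(\sigma^*)$. The minimal reducing subspaces of $M_\phi$ are the spaces $\mathcal M_S$ with $S\in\PP(\sigma^*)$, where $\mathcal M_S$ consists of the holomorphic functions on $\DD$ whose restriction to $\Omega$ lies in the closed span in $L^2(\Omega)$ of
$$\{\theta^i\theta'\mid i\in\ZZ,\ (i+1) \bmod n\in S\}.$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{bound}
Let $\phi$ be a Blaschke product of order $n\geq3$ that is not equivalent to $z^n$. Then $M_\phi$ has at most $\lfloor n/2\rfloor+1$ minimal reducing subspaces. This bound is attained for every $n\geq3$.
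\end{corollary}

\noindent{\bf Remark.}\ (1) A prime order $p\geq5$ has three chains, giving $p$, $(p+1)/2$ and $2$ minimal reducing subspaces. The order $8$ has the following eight chains.

\begin{center}
\begin{tabular}{l|l|l} \hline
$\sigma$ & Cells other than $\{0\}$ & $q(\sigma)$ \\ \hline
$(8)$ & singletons & $8$\\
$(4,\lP,2)$ & $\{2\},\{4\},\{6\},\{1,3,5,7\}$ & $5$\\
$(2,\lP,4)$ & $\{4\},\{1,5\},\{2,6\},\{3,7\}$ & $5$\\
$(2,\lD(2,4),2)$ & $\{4\},\{1,7\},\{2,6\},\{3,5\}$ & $5$\\
$(2,\lP,2,\lP,2)$ & $\{4\},\{2,6\},\{1,3,5,7\}$ & $4$\\
$(1,\lR(1,4),2)$ & $\{2,4,6\},\{1,3,5,7\}$ & $3$\\
$(2,\lR(1,4),1)$ & $\{4\},\{1,2,3,5,6,7\}$ & $3$\\
$(1,\lR(1,8),1)$ & $\{1,2,\ldots,7\}$ & $2$\\ \hline
\end{tabular}
\end{center}

(2) We prove the theorem by passing to polynomials. For a complex polynomial $f$, the cells $S$ correspond to the irreducible factors of $f(X)-f(Y)$, with leading forms $\prod_{j\in S}(Y-\zeta^jX)$. Thus the theorem also lists all possible factorization patterns of $f(X)-f(Y)$. For indecomposable $f$ these are due to Fried \cite{Fried}. Behajaina, K\"onig and Neftin \cite{BKN} have recently determined when $f(X)-g(Y)$ is reducible. Their result is not used here.

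(3) Our main tools are Ritt's second theorem and the structure theory of Schur rings over cyclic groups. Neither depends on the classification of finite simple groups. Schur rings were applied to the monodromy of polynomials by Pakovich and Muzychuk \cite{PM}. The idea of collecting the factors of a polynomial into maximal power and Chebyshev pieces appears in the work of Zieve and M\"uller \cite{ZM}, see also \cite{MS,Ziegler}. Those papers describe decompositions rather than cells.

\section{Preliminaries}

All polynomials are complex and nonconstant. Two polynomials are {\em equivalent} if one is obtained from the other by composing on both sides with linear polynomials. If $f=a\circ b$, then $a$ is a {\em left factor} and $b$ is a {\em right factor} of $f$.

\subsection{Blaschke products and monodromy}

The following is \cite[Corollary 2.4 and Theorem 3.1]{DPW}.

\begin{proposition}\label{dpw}
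The operator $M_\phi$ has exactly $|\PP(\phi)|$ minimal reducing subspaces. They are the spaces $\mathcal M_S$ defined in Theorem~$\ref{main}$, where $S$ runs through the dual partition.
\end{proposition}

Let $f$ be a polynomial of degree $n$, with monodromy group $G=\Mon(f)$. Label a regular fibre by $\ZZ_n$ so that a large circle acts as $j\mapsto j+1$, and let $C\leq G$ be the group of translations. The orbits of the stabilizer $G_0$ are the {\em cells} of $f$, and they form a partition $\PP(f)$. The {\em index} of a permutation of $\ZZ_n$ is $n$ minus its number of cycles. The branch cycles of $f$ at its finite critical values generate $G$, their product generates $C$, and their indices add up to $n-1$.

\begin{lemma}\label{transfer}
The partitions $\PP(\phi)$ of Blaschke products of order $n$ are exactly the partitions $\PP(f)$ of polynomials of degree $n$.
\end{lemma}

\begin{proof}
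Fix $z_0\in\Omega$ and give $\rho_j(z_0)$ the label $j$. A circle close to the boundary of $\DD$ acts on this fibre as $j\mapsto j+1$. Continuing the local inverses along loops at $z_0$ permutes them as the stabilizer of $0$ in the monodromy group of $\phi$ does. So $\PP(\phi)$ is the set of orbits of this stabilizer.

The branch cycles of $\phi$ have total index $n-1$, and their product is the above $n$-cycle. By Riemann's existence theorem they define a cover of the sphere which is totally ramified over $\infty$. It has genus $0$ by the Riemann--Hurwitz formula, so it is a polynomial.

Conversely, the preimage under a polynomial $f$ of a large disc is a Jordan domain. A Riemann map and a dilation turn the restriction of $f$ into a proper self-map of $\DD$. This is a Blaschke product with the same branch cycles.
\end{proof}

The blocks of imprimitivity of $G$ containing $0$ are the subgroups of $\ZZ_n$ that are unions of cells. We call them {\em block subgroups}. They are closed under sums and intersections. They correspond to the decompositions $f=a\circ b$, up to inserting a linear polynomial and its inverse, and the order of the subgroup is $\deg b$, see \cite[Section 2]{ZM}.

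For block subgroups $W\leq U$ we therefore have $f=a\circ f_{U/W}\circ b$, where $\deg b=|W|$ and $\deg f_{U/W}=|U:W|$. We call $f_{U/W}$ a {\em section} of $f$, and write $f_U$ for $f_{U/0}$. The cells of $f_{U/W}$ are the images in $U/W$ of the cells of $f$ contained in $U$. A {\em maximal} block subgroup of $U$ is one that is maximal among those properly contained in $U$. These subgroups correspond to the indecomposable left factors of $f_U$.

\subsection{Group theoretical results}

The cells of $f$ are the basic sets of a Schur ring over $\ZZ_n$. For a cell $S$, both $\la S\ra$ and the {\em radical} $\rad(S)=\{j\mid j+S=S\}$ are block subgroups \cite[Sections 23 and 24]{Wielandt}. The structure theorem for such rings is due to Leung and Man \cite{LM} and to Evdokimov and Ponomarenko. We quote it from \cite[Theorems 4.1 and 4.2]{EP}, specialized to our situation.

\begin{proposition}\label{schur}
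Let $f$ have degree $n$, and let $S$ be a cell containing a generator of $\ZZ_n$.
\begin{enumerate}[\rm (1)]
\item If $\rad(S)\neq0$, then there are block subgroups $0\neq H\leq H'\neq\ZZ_n$ such that every cell outside $H'$ is a union of cosets of $H$.
\item If $\rad(S)=0$, then $\ZZ_n=A_0\times A_1\times\cdots\times A_e$ for some block subgroups $A_i$, and the cells of $f$ are the products of cells contained in the $A_i$. For $i\geq1$, the set $A_i\setminus\{0\}$ is a cell. The Schur ring on $A_0$ is normal, that is, its automorphism group normalizes the translations of $A_0$. The cells in $A_0$ are the orbits of a subgroup of $\mathrm{Aut}(A_0)$.
\end{enumerate}
\end{proposition}

\subsection{Results on polynomials}

Define the Chebyshev polynomial $T_n$ by $T_n(z+z^{-1})=z^n+z^{-n}$. A polynomial is {\em cyclic} if it is equivalent to $X^n$ with $n\geq1$, and {\em dihedral} if it is equivalent to $T_n$ with $n\geq3$. It is {\em affine} if it is cyclic or dihedral. Every polynomial of degree at most $3$ is affine.

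By \cite[Section 3]{ZM}, $f$ is cyclic if and only if $G=C$, and $f$ is dihedral if and only if $n\geq3$ and $G$ is the dihedral group of order $2n$. Equivalently, the cells are the singletons, or $n\geq3$ and the cells are the sets $\{j,-j\}$, respectively. For an affine polynomial, every subgroup is a block subgroup and every section is affine. The sections of a cyclic polynomial are cyclic. The sections of degree at least $3$ of a dihedral polynomial are dihedral.

A dihedral polynomial has two critical values, and exactly two non-critical points lie over them. We call these two points its {\em ends}. For $T_n$, both the critical values and the ends are $\pm2$. The next facts follow from $X^{ab}=X^a\circ X^b$, $T_{ab}=T_a\circ T_b$ and $T_a(-X)=(-1)^aT_a(X)$, since a decomposition is determined by its degrees up to linear polynomials.

\begin{proposition}\label{easy}
Let $w$ be a nonlinear polynomial and let $t$ be dihedral.
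\begin{enumerate}[\rm (1)]
\item For $a\geq2$, the polynomial $X^a\circ w$ is cyclic if and only if $w$ is cyclic with critical value $0$.
\item The polynomial $t\circ w$ is affine if and only if $w$ is quadratic or dihedral and its critical values are ends of $t$.
\item A dihedral right factor of $t$ has the same ends as $t$. A dihedral left factor of $t$ has the same critical values as $t$.
\item If $X^2\circ w$ is dihedral and $\deg w\geq3$, then $w$ is dihedral and its critical values add up to $0$.
\end{enumerate}
\end{proposition}

We use Ritt's second theorem \cite{Ritt} in the form given in \cite[Theorems 2.13 and 2.17]{ZM}.

\begin{proposition}\label{ritt}
Let $a\circ b=c\circ d$, where $\gcd(\deg a,\deg c)=\gcd(\deg b,\deg d)=1$. Then $\Mon(a)\cong\Mon(d)$ and $\Mon(b)\cong\Mon(c)$ as permutation groups. After possibly interchanging $(a,b)$ and $(c,d)$, there are linear polynomials $\ell_i$ such that
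$$(\ell_1\circ a\circ\ell_2,\ \ell_2^{-1}\circ b\circ\ell_3,\ \ell_1\circ c\circ\ell_4,\ \ell_4^{-1}\circ d\circ\ell_3)$$
is either $(T_p,T_l,T_l,T_p)$ with $\gcd(p,l)=1$, or
\begin{equation}\label{expo}
(X^p,\ X^sy(X^p),\ X^sy(X)^p,\ X^p),
\end{equation}
where $s\geq0$ is coprime to $p$ and $y\in\mathbb C[X]$ has $y(0)\neq0$.
\end{proposition}

\section{Cells and sections of polynomials}

In this section, $f$ is a polynomial of degree $n$ and $G=\Mon(f)$. We show that each cell of $f$ comes from a section of a very restricted kind. The first lemma belongs to the standard theory of cyclic and dihedral polynomials, and we include a short proof.

\begin{lemma}\label{normal}
The polynomial $f$ is affine if and only if $C\unlhd G$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that $C\unlhd G$ and $G\neq C$. Then $G=C:G_0$ with $1\neq G_0\leq\ZZ_n^*$. Let $\gamma_1,\ldots,\gamma_e$ be the finite branch cycles.

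Let $Y$ be a nontrivial irreducible constituent of the complex permutation module. The $\gamma_i$ have no common nonzero fixed vector in $Y$, so
$$\sum_i\mathrm{codim}_Y\, Y^{\gamma_i}\geq\dim Y.$$
When we sum over all nontrivial constituents, both sides become $n-1$. Hence equality holds for every $Y$.

Take for $Y$ the span of the functions $j\mapsto\zeta^{hj}$ with $h\in G_0$. It is irreducible of dimension $|G_0|$, and $C$ acts faithfully on it. Let $o_i$ be the order of the image of $\gamma_i$ in $G/C$. Then $\gamma_i$ permutes the $|G_0|$ eigenlines of $C$ in cycles of length $o_i$. So its fixed space has codimension at least $|G_0|(1-1/o_i)$.

The images of the $\gamma_i$ generate $G/C$ and have product $1$, so at least two of them are nontrivial. The equality above now forces exactly two to be nontrivial, both of order $2$. It also forces the other $\gamma_i$ to act trivially on $Y$, and hence to be trivial. Thus $|G_0|=2$, and each of the two branch cycles fixes a nonzero vector in the plane $Y$. Their squares lie in $C$ and fix that vector, so they are involutions. Therefore $G$ is dihedral.
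\end{proof}

\begin{lemma}\label{largest}
If $f_{\ZZ_n/H}$ and $f_{\ZZ_n/H'}$ are both affine, or both cyclic, then so is $f_{\ZZ_n/(H\cap H')}$.
\end{lemma}

\begin{proof}
The group $\ZZ_n/(H\cap H')$ embeds in $\ZZ_n/H\times\ZZ_n/H'$, compatibly with the action of $G_0$. In the affine case, $G_0$ acts on both factors by group automorphisms. It then does so on $\ZZ_n/(H\cap H')$, and Lemma~\ref{normal} applies. In the cyclic case, $G_0$ acts trivially on all three groups.
\end{proof}

Consequently $f$ has a {\em largest affine left factor}, of which every affine left factor of $f$ is a left factor. Likewise it has a {\em largest cyclic left factor}, whose degree we denote by $\lambda(f)$.

\begin{lemma}\label{square}
Let $H$ and $H'$ be incomparable block subgroups. Write
$$h=f_{(H+H')/(H\cap H')}=a\circ b=c\circ d,$$
where $a=f_{(H+H')/H}$ and $c=f_{(H+H')/H'}$. Then $\deg a$ and $\deg b$ are coprime, and one of the following holds:
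\begin{enumerate}[\rm (1)]
\item $h$ is affine;
\item after possibly interchanging $H$ and $H'$, the quadruple $(a,b,c,d)$ has the form \eqref{expo} up to the linear polynomials $\ell_i$. Here $p\geq2$, $s\geq1$, $y$ is nonconstant, and $b$ and $c$ are not affine.
\end{enumerate}
In particular, $h$ is dihedral whenever $a$ or $c$ is dihedral.
\end{lemma}

\begin{proof}
Since $\ZZ_n$ is cyclic, $\deg a=\deg d$ is coprime to $\deg b=\deg c$. If both $a$ and $c$ are affine, then (1) holds by Lemma~\ref{largest}. Otherwise we may assume that $c$ is not affine, and (2) follows from Proposition~\ref{ritt}.
\end{proof}

We say that a polynomial has {\em Ritt type} if its group of labels is a direct product $A\times B$ with $|B|\geq4$, and its cells are the sets $\{\alpha\}\times\{0\}$ and $\{\alpha\}\times(B\setminus\{0\})$ for $\alpha\in A$. Its block subgroups are then $A'\times0$ and $A'\times B$ with $A'\leq A$. A section from some $A''\times0$ up to some $A'\times B$ is not affine, and all other sections are cyclic. In particular, no section is dihedral.

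\begin{lemma}\label{cell}
Let $S$ be a cell of $f$, and let $U=\la S\ra$ and $R=\rad(S)$. Then $S$ contains a generator of $U$, and $f_{U/R}$ is affine or has Ritt type.
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $|U|$, applying Proposition~\ref{schur} to $f_U$. In case (1) of that proposition, $S$ lies outside $H'$, so it is a union of cosets of $H$. By induction one of these cosets generates $U/H$, and such a coset contains a generator of $U$. In case (2), $S$ is a product of cells $S_i$ with $\la S_i\ra=A_i$. Each $S_i$ contains a generator of $A_i$, and hence $S$ contains a generator of $U$.

The cell $S/R$ of $h=f_{U/R}$ therefore contains a generator, and it has trivial radical. Write $U/R=A_0\times\cdots\times A_e$ as in Proposition~\ref{schur}~(2). Let $h_i$ be the left factor of $h$ belonging to the quotient by $\prod_{j\neq i}A_j$. By Lemma~\ref{normal}, $h_0$ is affine.

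If every $h_i$ is affine, then $h$ is affine by Lemma~\ref{largest}. Suppose that $h_i$ is not affine. Then $i\geq1$ and $|A_i|\geq4$. By Lemma~\ref{square}, every $h_j$ with $j\neq i$ is cyclic, so the cells in $A_j$ are singletons. Thus $h$ has Ritt type with $B=A_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first attach a chain $\sigma(f)$ to every polynomial $f$. Let $n=\deg f$ and $m=\lambda(f)$. If $m=n$, set $\sigma(f)=(n)$.

Suppose that $m<n$. Replacing $f$ by an equivalent polynomial, write $f=X^m\circ g$. Then $g=f_L$, where $L=m\ZZ_n$. For each divisor $a$ of $m$, the subgroup $L_a$ with $|L_a:L|=a$ is a block subgroup, and $f_{L_a}=X^a\circ g$. By the maximality of $m$,
\begin{equation}\label{max}
\text{$g$ has no nonlinear cyclic left factor with critical value $0$.}
\end{equation}
So, by Proposition~\ref{easy}~(1), $X^a\circ w$ is not cyclic when $a\geq2$ and $w$ is a nonlinear left factor of $g$. Exactly one of the following cases occurs, and in each we define a link $\tau$.

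\medskip
\noindent{\bf Case 1.} {\em The integer $m$ is even, and the largest affine left factor of $X^2\circ g$ has degree at least $6$.}

This factor is $X^2\circ u$ for a left factor $u$ of $g$ of some degree $k\geq3$. It is dihedral by \eqref{max}. Set $\tau=\lD(2,k)$.

\medskip
\noindent{\bf Case 2.} {\em Case $1$ fails, and $g$ has a nonlinear cyclic left factor.}

Then $m\geq2$ and $\lambda(g)\geq2$. Set $\tau=\lP$.

\medskip
\noindent{\bf Case 3.} {\em Cases $1$ and $2$ fail, and $g$ has a dihedral left factor.}

A dihedral polynomial of even degree has a quadratic left factor. So the largest affine left factor of $g$ has odd degree $k\geq3$. Set $\tau=\lD(1,k)$.

\medskip
\noindent{\bf Case 4.} {\em The polynomial $g$ has no nonlinear affine left factor.}

By Lemma~\ref{square}, $L$ has only one maximal block subgroup $W$. The polynomial $u=f_{L/W}$ is not affine, so its degree $k$ is at least $4$. Consider the divisors $a$ of $m$ that are coprime to $k$ and for which the subgroup of order $a|W|$ is a block subgroup. They are closed under least common multiples, so all of them divide the largest one, say $N$.

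Let $K$ be the subgroup of order $N|W|$. If $N\geq2$, apply Lemma~\ref{square} to $L$ and $K$. It shows that $f_{K/W}$ is cyclic and that
\begin{equation}\label{sym}
u\circ\ell=X^sy(X^N),
\end{equation}
where $\ell$ is linear, $s\geq1$, $\gcd(s,N)=1$ and $y$ is nonconstant. Thus $N<k$, which also holds when $N=1$. Set $\tau=\lR(N,k)$.

\medskip
In all four cases let $N,k$ be the parameters of $\tau$, and define $V,K,W$ by \eqref{four}. These are block subgroups, $V=L_N$, and $f_{K/W}$ is cyclic of degree $N$. So $N$ divides both $m$ and $\lambda(f_K)$. Since $|K|<n$, we may define recursively
$$\sigma(f)=(\sigma(f_K),\tau,m).$$
This is a chain of order $n$ whose last term is $\lambda(f)$.

The four cases and their parameters are defined in terms of the block subgroups and of which sections are cyclic or dihedral. All of this can be read from the cells. Hence
\begin{equation}\label{depends}
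\text{$\sigma(f)$ depends only on $\PP(f)$.}
\end{equation}

The next two lemmas keep this notation. They determine the cells outside $V$ and the cells in $V\setminus K$.

\begin{lemma}\label{outside}
Every cell of $f$ outside $V$ is a coset of $L$.
\end{lemma}

\begin{proof}
Since $f_{\ZZ_n/L}$ is cyclic, every cell lies in a coset of $L$. Let $S$ be a cell properly contained in $j+L$, where $j+L$ has order $a\geq2$ in $\ZZ_n/L$. We must show that $a$ divides $N$. Put $U=\la S\ra$ and $R=\rad(S)$. Then $U+L=L_a$, and $R$ is a proper subgroup of $L$.

\medskip
\noindent{\bf Claim:} Either $a=2$ and Case 1 holds, or there are a maximal block subgroup $L'$ of $L$ and a block subgroup $U'$ with $U'\cap L=L'$ and $U'+L=L_a$.

\medskip
If $L\not\leq U$, choose a maximal block subgroup $L'$ of $L$ containing $U\cap L$, and take $U'=U+L'$.

Suppose that $L\leq U$. Then $U=L_a$, and $f_{U/R}=X^a\circ f_{L/R}$ is not cyclic. We apply Lemma~\ref{cell}. If $f_{U/R}$ is dihedral, then $a=2$. Its degree is not $4$, because the cell $\{1,-1\}$ of $\ZZ_4$ has nontrivial radical while $S/R$ does not. So Case 1 holds.

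Otherwise $f_{U/R}$ has Ritt type, with $U/R=A\times B$. Since $f_{U/L}$ is cyclic, $L/R=A'\times B$ for some $A'\leq A$. The quotient by $B$ is also cyclic, so $A'=0$ by \eqref{max}. Take $L'=R$, and let $U'$ be the preimage of $A$. This proves the Claim.

\medskip
In Case 1 we have $N=2$, so we may assume the second alternative. Put $v=f_{L/L'}$ and apply Lemma~\ref{square} to $L$ and $U'$. In particular, $a$ is coprime to $\deg v$. If $X^a\circ v$ is affine, then it is dihedral by \eqref{max}. Then $a=2$ and $\deg v\geq3$, so Case 1 holds and we are done.

Otherwise $v$ is not affine, and $v\circ\ell=X^sy(X^a)$ with $\ell$ linear and $\gcd(s,a)=1$. Let $\omega$ be a primitive $a$-th root of unity. Then, for every $\beta$, the fibres of $v$ over $\beta$ and $\omega^s\beta$ have the same multiplicities.

Suppose that $g$ has a nonlinear affine left factor. It then has an indecomposable one, say $w$, and $w$ corresponds to a maximal block subgroup of $L$ different from $L'$. By Lemma~\ref{square}, $w$ is cyclic, and the fibre of $v$ over the critical value $\beta$ of $w$ has at most one simple point. By \eqref{max} we have $\beta\neq0$, so $\omega^s\beta\neq\beta$.

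The branch cycles of $v$ at $\beta$ and $\omega^s\beta$ thus have index at least $(\deg v-1)/2$ each. Since the total index is $\deg v-1$, they are the only branch cycles, and both are involutions. Lemma~\ref{normal} now makes $v$ affine, a contradiction.

Therefore Case 4 holds and $L'=W$. The block subgroup $U'$ has order $a|W|$, and $a$ is coprime to $k$. Hence $a$ divides $N$.
\end{proof}

\begin{lemma}\label{inside}
Let $j\in V\setminus K$. The cell of $j$ is $(j+W)\cup(-j+W)$ in Cases $1$ and $3$, and it is $(j+L)\setminus K$ in Case $4$.
\end{lemma}

\begin{proof}
Let $S$ be the cell of $j$, and put $U=\la S\ra\leq V$ and $R=\rad(S)$.

First consider Cases 1 and 3. Here $t=f_{V/W}$ is dihedral, and it is the largest affine left factor of $f_V$. The image of $S$ in $V/W$ is $\{j+W,-j+W\}$, so it suffices to prove that $W\leq R$.

Let $H\leq V$ be any block subgroup with $|(H+W):W|\geq3$. We observe that
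\begin{equation}\label{noext}
\text{$f_{(H+W)/W'}$ is not affine for any block subgroup $W'<W$.}
\end{equation}
Indeed, $f_{(H+W)/W}$ is a dihedral right factor of $t$. If \eqref{noext} failed, then $t\circ f_{W/W'}$ would be affine by Proposition~\ref{easy}~(2) and (3), contrary to the maximality of $t$. It follows that
\begin{equation}\label{contains}
W\leq H.
\end{equation}
Otherwise $W$ and $H$ would be incomparable, and Lemma~\ref{square} would make $f_{(H+W)/(H\cap W)}$ dihedral, contrary to \eqref{noext}.

Since $j\notin K$, the element $j+W$ has order at least $3$. So \eqref{contains} gives $W\leq U$. Assume that $W\not\leq R$. If $R<W$, then $f_{U/R}$ has the dihedral section $f_{U/W}$. It is then affine by Lemma~\ref{cell}, contrary to \eqref{noext}.

Thus $R$ and $W$ are incomparable. The nonzero group $(R+W)/W$ stabilizes the set $\{j+W,-j+W\}$ under translation, and $j+W$ generates $U/W$. This forces $|U:W|=4$ and $|(R+W):W|=2$. By coprimality, $(R+W)/R$ is a block subgroup of $U/R$ of index $2$ and of odd order greater than $1$.

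Let $H/R$ be the subgroup of order $2$ in $U/R$. It is a block subgroup. This is clear if $f_{U/R}$ is affine. If $f_{U/R}$ has Ritt type, then the block subgroup of index $2$ contains $B$. Then $|B|$ is odd, and so $H/R\leq A$. Now $H+W=U$, and \eqref{contains} gives $W\leq H$. This is impossible, since $(R+W)/R$ has odd order greater than $1$. Hence $W\leq R$.

Next consider Case 4. We have $S\subseteq(j+L)\setminus K$. The coset $j+L$ meets $K$, because $K+L=V$. So $R<L$, and therefore $R\leq W$.

Suppose that $L\not\leq U$. Then $U\cap L\leq W$, so $(U+W)/W$ embeds in $V/L$ and has order dividing $N$. This gives $U\leq K$, a contradiction. Hence $L\leq U$.

The polynomial $f_{U/R}$ has the non-affine section $f_{L/W}$. By Lemma~\ref{cell} it has Ritt type, with $U/R=A\times B$ and $L/R=A'\times B$. If $A'\neq0$, then $L/R$ has at least two maximal block subgroups, whereas $L$ has only one. So $L/R=B$ and $R=W$. Comparing orders gives $A=(K\cap U)/W$. The description of the cells in Ritt type now yields $S=(j+L)\setminus K$.
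\end{proof}

The cells of $f$ inside $K$ are the cells of $f_K$. By Lemmas~\ref{outside} and \ref{inside} and induction on the degree, we obtain
\begin{equation}\label{equal}
\PP(f)=\PP(\sigma(f))\quad\text{for every polynomial $f$.}
\end{equation}

We turn to the existence of polynomials with a prescribed chain.

\begin{lemma}\label{realize}
Every chain is $\sigma(f)$ for some polynomial $f$.
\end{lemma}

\begin{proof}
The chain $(n)$ comes from $X^n$. Let $\sigma=(\sigma',\tau,m)$, where $\tau$ has parameters $N,k$. By induction there is a polynomial $f_1$ with $\sigma(f_1)=\sigma'$. Since $N$ divides $\lambda(f_1)$, we may assume that $f_1=X^N\circ g_1$.

We shall take $f=X^m\circ g$ for a suitable $g$. We check that $\lambda(f)=m$, that the link of $f$ is $\tau$, and that $f_K$ is equivalent to $f_1$. For $m\geq2$, the equality $\lambda(f)=m$ follows once \eqref{max} holds, by Proposition~\ref{easy}~(1). For every $m$, it follows once $g$ has no nonlinear cyclic left factor. Note also that the critical values of a left factor of $g$ are critical values of $g$.

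Let $\tau=\lP$, so that $m\geq2$ and $\lambda(f_1)\geq2$. Take $g=f_1+\beta$, where $\beta$ is such that all critical values of $g$ have positive real part. Then \eqref{max} holds, and Proposition~\ref{easy}~(4) excludes Case 1. Thus Case 2 holds, with $f_K=g$.

Let $\tau=\lD(1,k)$. Choose $\mu\neq0$ so that neither $2$ nor $-2$ is a critical value of $\mu f_1$, and take $g=1+T_k(\mu f_1)$. By Proposition~\ref{easy}~(2), the largest affine left factor of $g$ is $1+T_k$. Since $k$ is odd, all nonlinear affine left factors of $g$ are dihedral, with critical values $3$ and $-1$. This gives $\lambda(f)=m$ and excludes Cases 1 and 2. Thus Case 3 holds, with $f_K=\mu f_1$.

Let $\tau=\lD(2,k)$. Choose $\mu\neq0$ so that neither $2$ nor $-2$ is a critical value of $\mu g_1$, and take $g=T_k(\mu g_1)$. The largest affine left factor of $X^2\circ g$ is $X^2\circ T_k=T_{2k}+2$. This polynomial has no cyclic left factor of degree greater than $2$, so \eqref{max} holds. Thus Case 1 holds, with $f_K=T_2(\mu g_1)=\mu^2f_1-2$.

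Finally, let $\tau=\lR(N,k)$. Put $s=k-N$ and $u=X^s(X^N+1)$. The polynomial $u$ has $N$ simple nonzero critical points. Their critical values are nonzero, and they are distinct because $\gcd(s,N)=1$. So $\Mon(u)$ is generated by $N$ transpositions and an $s$-cycle.

In a system of blocks of size at least $2$, the transpositions fix every block, and the $s$-cycle fixes a block because $s<k$. Hence there is only one block, and $\Mon(u)$ is primitive. As it contains a transposition, it is the symmetric group of degree $k\geq4$. So $u$ is indecomposable and not affine.

Let $\Sigma$ be the preimage under $u$ of its set of critical values. Choose $\mu\neq0$ so that no nonzero critical value of $\mu g_1$ lies in $\Sigma$, and take $g=u(\mu g_1)$. Suppose that $g$ has an indecomposable affine left factor. By Lemma~\ref{square},
$$u=\beta+(X-\alpha)^{e}y(X)^p,$$
where $p\geq2$, $e\geq1$, $y$ is nonconstant, and $\alpha$ is the critical value of a nonlinear cyclic left factor of $\mu g_1$. Then $\beta$ is a critical value of $u$ and $\alpha\in\Sigma$. Hence $\alpha=0$ and $\beta=u(0)=0$. This is impossible, as the nonzero roots of $u$ are simple. Therefore $\lambda(f)=m$ and Case 4 holds.

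Let $\tilde N$ be the first parameter of the link of $f$. The identity
$$X^N\circ u=X^s(X+1)^N\circ X^N$$
shows that $N$ divides $\tilde N$. If $\tilde N\geq2$, then by \eqref{sym} a rotation of order $\tilde N$ preserves the roots of $u$ with their multiplicities. For $N=1$ it would fix both roots $0$ and $-1$, which is impossible. For $N\geq2$ its centre is the centroid $0$ of the roots, so $\tilde N$ divides $N$. Thus $\tilde N=N$, and $f_K=(\mu g_1)^N=\mu^Nf_1$.
\end{proof}

It remains to identify the dual partition. The rule \eqref{cells} is a generalized wreath product in the sense of \cite{EP}, and the next proof uses the familiar behaviour of such products under the Fourier transform.

\begin{lemma}\label{dual}
The dual partition of $\PP(\sigma)$ is $\PP(\sigma^*)$.
\end{lemma}

\begin{proof}
Let $n=|\sigma|$, and let $\mathcal A(\sigma)$ be the space of functions on $\ZZ_n$ that are constant on the cells of $\PP(\sigma)$. It suffices to show that the Fourier transform maps $\mathcal A(\sigma)$ onto $\mathcal A(\sigma^*)$.

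For $0\leq i\leq r$, put $l_i=\prod_{j=1}^ik_jm_{j-1}/N_j$. Let $H_i\leq U_i$ be the subgroups of orders $l_i$ and $l_im_i$. For $i\geq1$, let $W_i\leq V_i$ be the subgroups of orders $l_i/k_i$ and $l_iN_i$.

Let $\mathcal C_i$ be the space of all functions on $U_i/H_i$. Let $\mathcal D_i$ be the following space of functions on $V_i/W_i\cong\ZZ_{N_ik_i}$. If $\tau_i$ is plain or dihedral, it consists of the even functions. If $\tau_i$ is a Ritt link, it consists of the functions on $\ZZ_{N_i}\times\ZZ_{k_i}$ that are constant on each set $\{\alpha\}\times(\ZZ_{k_i}\setminus\{0\})$. We regard $\mathcal C_i$ and $\mathcal D_i$ as spaces of functions on $\ZZ_n$, by inflation and extension by zero. Then
$$\mathcal A(\sigma)=\sum_{i=0}^r\mathcal C_i+\sum_{i=1}^r\mathcal D_i.$$
Indeed, by \eqref{cells} the indicator function of each cell lies in one of the summands. Conversely, take $f$ with $\sigma(f)=\sigma$. Then $\mathcal C_i$ and $\mathcal D_i$ are spanned by the indicator functions of the cells of $f_{U_i/H_i}$ and $f_{V_i/W_i}$. The preimages of these cells are unions of cells of $f$.

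For subgroups $H\leq U$, the Fourier transform maps the functions on $U/H$ onto the functions on its character group $H^\perp/U^\perp$. Up to a scalar, it acts there as the Fourier transform of $U/H$. This transform preserves evenness. On $\ZZ_k$ it also preserves the span of the constant function and the indicator function of $0$.

Mark the objects belonging to $\sigma^*$ with a star. We have
$$|U_i^\perp|=\prod_{j>i}\frac{k_jm_j}{N_j}=l^*_{r-i},\qquad |V_i^\perp|=\frac{l^*_{r-i}\,m_i}{N_i}=\frac{l^*_{r-i+1}}{k_i}.$$
Hence $H_i^\perp/U_i^\perp=U^*_{r-i}/H^*_{r-i}$ and $W_i^\perp/V_i^\perp=V^*_{r-i+1}/W^*_{r-i+1}$. So the Fourier transform maps $\mathcal C_i$ onto $\mathcal C^*_{r-i}$ and $\mathcal D_i$ onto $\mathcal D^*_{r-i+1}$, as required.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.}
By Lemma~\ref{transfer} we may work with polynomials. By \eqref{equal} and Lemma~\ref{realize}, the partitions that occur are exactly the $\PP(\sigma)$. Suppose that $\PP(\sigma)=\PP(\tilde\sigma)$, and choose $f$ and $\tilde f$ with $\sigma(f)=\sigma$ and $\sigma(\tilde f)=\tilde\sigma$. Then $\PP(f)=\PP(\tilde f)$ by \eqref{equal}, and so $\sigma=\tilde\sigma$ by \eqref{depends}. This proves that the map is a bijection.

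In \eqref{cells} there are $m-N$ cells outside $V$. The number of cells in $V\setminus K$ is $0$, $N(k-1)/2$ or $N$, according as $\tau$ is plain, dihedral or Ritt. In each case this number is $N+\varepsilon(\tau)$. Hence
$$|\PP(\sigma)|=|\PP(\sigma')|+m+\varepsilon(\tau),$$
and so $|\PP(\sigma)|=q(\sigma)$. Parts (1) and (2) now follow from Proposition~\ref{dpw} and Lemma~\ref{dual}. \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{bound}.}
If $\phi$ has the chain $(n)$, then it is a cyclic Galois cover of $\DD$. Its deck group fixes a point, so $\phi$ is equivalent to $z^n$. We may therefore assume that its chain is $\sigma=(\sigma',\tau,m)$. Write $|\sigma'|=Na$ and $m=Nb$. Then $n=Nabk$ and
$$q(\sigma)\leq N(a+b)+\varepsilon(\tau).$$
If $\tau$ is plain, then $a,b\geq2$, and so $a+b-1\leq ab/2+1=n/2+1$. If $\tau$ is a Ritt link, then $N(a+b)\leq2Nab\leq n/2$. If $\tau$ is dihedral, then $a+b\leq ab+1$ gives
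$$q(\sigma)\leq N\Big(ab+\frac{k-1}{2}\Big)=\frac{n+N}{2}-\frac{N(ab-1)(k-2)}{2}\leq\frac n2+1.$$
Finally, $\PP(T_n)$ has $\lfloor n/2\rfloor+1$ cells, so the bound is attained by Lemma~\ref{transfer}. \qed

\begin{thebibliography}{99}

\bibitem{BKN}
A. Behajaina, J. K\"onig, D. Neftin, The Davenport--Lewis--Schinzel problem on the reducibility of $f(X)-g(Y)$, arXiv:2603.27728.

\bibitem{DPW}
R.G. Douglas, M. Putinar, K. Wang, Reducing subspaces for analytic multipliers of the Bergman space, J. Funct. Anal. 263 (2012) 1744--1765. arXiv:1110.4920.

\bibitem{DSZ}
R.G. Douglas, S. Sun, D. Zheng, Multiplication operators on the Bergman space via analytic continuation, Adv. Math. 226 (2011) 541--583.

\bibitem{EP}
S. Evdokimov, I. Ponomarenko, Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups, St. Petersburg Math. J. 24 (2013) 431--460. arXiv:1012.5393.

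\bibitem{Fried}
M. Fried, On a conjecture of Schur, Michigan Math. J. 17 (1970) 41--55.

\bibitem{GLX}
C. Gu, S. Luo, J. Xiao, Reducing subspaces for multiplication operators on the Dirichlet space through local inverses and Riemann surface, arXiv:1806.10757.

\bibitem{GH}
K. Guo, H. Huang, Multiplication Operators on the Bergman Space, Lecture Notes in Mathematics 2145, Springer, Heidelberg, 2015.

\bibitem{GSZZ}
K. Guo, S. Sun, D. Zheng, C. Zhong, Multiplication operators on the Bergman space via the Hardy space of the bidisk, J. Reine Angew. Math. 628 (2009) 129--168.

\bibitem{LM}
K.H. Leung, S.H. Man, On Schur rings over cyclic groups, II, J. Algebra 183 (1996) 273--285.

\bibitem{Hyp}
Local-inverse hypergroups and reducing subspaces of multiplication operators on the Bergman space, preprint, arXiv:2612.12283.

\bibitem{MS}
A. Medvedev, T. Scanlon, Invariant varieties for polynomial dynamical systems, Ann. of Math. 179 (2014) 81--177.

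\bibitem{PM}
F. Pakovich, M. Muzychuk, Solution of the polynomial moment problem, Proc. Lond. Math. Soc. 99 (2009) 633--657.

\bibitem{Ritt}
J.F. Ritt, Prime and composite polynomials, Trans. Amer. Math. Soc. 23 (1922) 51--66.

\bibitem{SW}
S.L. Sun, Y. Wang, Reducing subspaces of certain analytic Toeplitz operators on the Bergman space, Northeast. Math. J. 14 (1998) 147--158.

\bibitem{SZZ}
S. Sun, D. Zheng, C. Zhong, Classification of reducing subspaces of a class of multiplication operators on the Bergman space via the Hardy space of the bidisk, Canad. J. Math. 62 (2010) 415--438.

\bibitem{Wielandt}
H. Wielandt, Finite Permutation Groups, Academic Press, New York, 1964.

\bibitem{Zhu}
K. Zhu, Reducing subspaces for a class of multiplication operators, J. London Math. Soc. 62 (2000) 553--568.

\bibitem{Ziegler}
K. Ziegler, Tame decompositions and collisions, J. Symbolic Comput. 75 (2016) 244--268.

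\bibitem{ZM}
M.E. Zieve, P. M\"uller, On Ritt's polynomial decomposition theorems, arXiv:0807.3578.

\end{thebibliography}
\end{document}
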